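# Variational approximation of a trapped Bose condensate, uniformly in trap shape and interaction strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fetter's trial function for a repulsive Bose condensate in a harmonic trap is extended by a polynomial of degree $n$ in six elementary variables adapted to the edges of the cloud. The resulting variational estimate of the Gross-Pitaevskii interaction shift is proved to have relative error at most $\exp(-n^\alpha)$ for $n\ge n_0$. The constants $\alpha>0$ and $n_0$ are absolute, so the same degree serves for all three trap frequencies and every particle number, including the crossovers to disks and cigars. The density and chemical potential converge uniformly as well. In contrast, every trial function with ellipsoidal level surfaces overestimates the shift by more than 6% in suitable traps.

## I. INTRODUCTION

Dilute atomic condensates are studied in spherical, disk-shaped and cigar-shaped traps, and the Gross-Pitaevskii (GP) equation describes all of them at low temperature [1]. Each of the three trap frequencies can be large or small compared with the interaction energy per particle. Baym and Pethick [2] treated the two extreme cases with a Gaussian and with the Thomas-Fermi (TF) profile. Fetter [3] joined these limits with the function $(1-r^2/R^2)_+^{(1+\lambda)/2}$ and its ellipsoidal generalization. His calculation gives an upper bound on the energy but no estimate of the error, and he noted that it misses the logarithm in the TF kinetic energy.

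Later work includes $q$-Gaussians [4], other few-parameter profiles [5], and accurate but uncontrolled formulas for axisymmetric traps [6]. The TF boundary layer [7] has been analyzed rigorously for a trap of fixed shape [8], and dimensional reduction has been studied in particular strong-confinement limits [9]. Exponential convergence of $hp$ finite elements is known for fixed nonlinear Schrödinger eigenproblems and for linear boundary-layer problems [10]. None of these results gives arbitrary accuracy with a number of parameters independent of both the coupling and the aspect ratios. The present work constructs such a trial function. A relative accuracy $\epsilon$ requires a number of parameters bounded by a fixed power of $\ln(1/\epsilon)$.

Section II sets out the formalism, and Sec. III gives the trial function, the main result and its consequences. The proof rests on a lower bound for the linearized GP operator (Sec. IV), which yields derivative bounds (Sec. V) and a polynomial approximation (Sec. VI). Section VII removes the remaining restrictions on the trap frequencies.

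## II. BASIC FORMALISM

Set $\hbar$ and the atomic mass equal to 1, and order the frequencies as $0<\omega_1\le\omega_2\le\omega_3$. Write

$$s_j=\tfrac12\omega_j^2x_j^2,\qquad U=\sum_js_j,\qquad H=-\tfrac12\nabla^2+U,\qquad E_{\rm id}=\tfrac12\sum_j\omega_j .$$

For $N_0$ atoms with scattering length $a>0$, the energy per particle of a real normalized function is

$$\mathcal E[\psi]=\langle\psi,H\psi\rangle+\tfrac12g\int\psi^4,\qquad g=4\pi N_0a. \tag{1}$$

It has a unique positive minimizer $\psi_0$ [11], with energy $E$, interaction energy $E_{\rm int}=\frac12g\int\psi_0^4$ and chemical potential $\mu=E+E_{\rm int}$. Errors will be measured against the *interaction shift* $\Delta=E-E_{\rm id}$. This is stricter than comparison with $E$, which in a flat or elongated trap can consist almost entirely of zero-point energy. Note that $\Delta\le\mu-E_{\rm id}\le2\Delta$.

The same definitions apply in dimension $d\le3$. For each $\mu>E_{\rm id}$, the equation

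$$(H-\mu)u+u^3=0 \tag{2}$$

has a unique positive decaying solution $u_\mu$, which minimizes $\langle v,(H-\mu)v\rangle+\frac12\int v^4$. When $\mu$ is the chemical potential, $u_\mu=\sqrt g\,\psi_0$. By standard elliptic theory, $u_\mu$ is a Schwartz function and $u_\mu^2\le\mu$. Since it is a positive zero mode, $H-\mu+u_\mu^2\ge0$.

The usual comparison principle follows. If $f\ge0$ lies in the domain of $H$, then

$$(H-\mu)f+f^3\le0\quad\Longrightarrow\quad f\le u_\mu. \tag{3}$$

Indeed, $h=(f-u_\mu)_+$ obeys $0\le\langle h,(H-\mu+u_\mu^2)h\rangle\le\int hf(u_\mu^2-f^2)$, which forces $h=0$.

Throughout, $C$ and $c$ denote positive absolute constants that may change from line to line. Also, $\mathfrak a_j=\frac12(-\partial_j^2+y_j^2-1)\ge0$ denotes the unit oscillator in a dimensionless coordinate $y_j$.

## III. VARIATIONAL TRIAL FUNCTION

Choose $d\in\{0,1,2,3\}$ and take, up to normalization,

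$$\Psi=\Big(1-\sum_{j\le d}\frac{x_j^2}{R_j^2}\Big)_+^{(1+\lambda)/2}\exp\Big(-\frac12\sum_{j>d}\omega_jx_j^2\Big)\,P(\xi_1,\dots,\xi_d,\eta_1,\dots,\eta_d), \tag{4}$$

where $P$ is a polynomial of total degree at most $n$ in

$$\xi_j=\operatorname{arsinh}\frac{\omega_jx_j}{\sqrt b},\qquad \eta_j=\operatorname{arsinh}\frac{\tau_j-s_1-\dots-s_j}{b}. \tag{5}$$

Besides $d$, the parameters are the at most $\binom{n+6}{6}$ coefficients of $P$ and the at most eight numbers $\lambda>0$, $R_j$, $\tau_j$ and $b>0$. Fetter's function is the case $d=3$, $n=0$. The variable $\eta_3$ resolves the ellipsoidal surface of a three-dimensional cloud, $\eta_2$ the rim of a disk, and $\eta_1$ the ends of a cigar.

Let $\Delta_n$ be the infimum of $\mathcal E[\Psi]-E_{\rm id}$ over these parameters. It never exceeds Fetter's value. The main result is the following.

**Theorem.** *There are absolute constants $\alpha>0$ and $n_0$ such that, for all $n\ge n_0$, all $\omega_1,\omega_2,\omega_3>0$ and all $g>0$,*

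$$\Delta\le\Delta_n\le\big(1+e^{-n^\alpha}\big)\Delta. \tag{6}$$

The first inequality is the variational principle. The second is proved in Secs. IV–VII.

### A. Comparison with ellipsoidal trial functions

No change of radial profile in Fetter's function can achieve Eq. (6). Let $\Delta_{\rm ell}$ be the best shift obtainable from arbitrary functions of $\sum_jx_j^2/R_j^2$. Take $\omega_1=\omega_2=\omega\to0$ and $\omega_3\to\infty$, with $g_2=g\,\omega^2\sqrt{\omega_3/2\pi}$ fixed. In the variables $y=(\omega x_1,\omega x_2,\sqrt{\omega_3}\,x_3)$,

$$\mathcal E-E_{\rm id}=\tfrac12\omega^2\big(\|\partial_1\psi\|^2+\|\partial_2\psi\|^2\big)-\omega+\tfrac12\langle y_1^2+y_2^2\rangle+\omega_3\langle\mathfrak a_3\rangle+\sqrt{\pi/2}\,g_2\int\psi^4 .$$

A smoothed two-dimensional TF profile times the Gaussian in $y_3$ gives $\limsup\Delta\le\frac23\sqrt{g_2/\pi}$.

An ellipsoidal function has the form $\sqrt{\kappa_1\kappa_2}\,f(\kappa_1y_1,\kappa_2y_2,y_3)$ with $f$ radial and normalized. If its shift stays bounded, then $\langle\mathfrak a_3\rangle_f\to0$, and by symmetry all three $\langle\mathfrak a_j\rangle_f\to0$. Hence, up to sign, $f$ tends to the Gaussian in the oscillator energy norm. The shift is then at least

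$$(1-o(1))\Big[\frac1{4\kappa_1^2}+\frac1{4\kappa_2^2}+\frac{g_2\kappa_1\kappa_2}{4\pi}\Big]-\omega\ \ge\ \sqrt{\frac{g_2}{2\pi}}-o(1).$$

Therefore

$$\liminf\frac{\Delta_{\rm ell}}{\Delta}\ge\frac{3}{2\sqrt2}>1.06. \tag{7}$$

### B. Density and chemical potential

With $\mathcal T=H-\mu+g\psi_0^2\ge0$, every normalized $\Psi$ satisfies

$$\mathcal E[\Psi]-E=\langle\Psi,\mathcal T\Psi\rangle+\tfrac12g\int(\Psi^2-\psi_0^2)^2. \tag{8}$$

To compare $\Delta$ with $E_{\rm int}$, let $T_j=\frac12\|\partial_j\psi_0\|^2$. Differentiating the GP equation gives $\langle\partial_j\psi_0,\mathcal T\partial_j\psi_0\rangle\le\frac12\omega_j^2$. Also $\mathcal T(x_j\psi_0)=-\partial_j\psi_0$, so that $\langle x_j\psi_0,\mathcal Tx_j\psi_0\rangle=\frac12$. The Schwarz inequality for the form $\mathcal T$ then yields $T_j\le\omega_j/4$. Together with the virial relations $\langle s_j\rangle=T_j+\frac12E_{\rm int}$, this shows that $\Delta\le\frac52E_{\rm int}$.

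Consequently, a trial function with relative error $\epsilon\le1$ in the shift obeys

$$\|\Psi^2-\psi_0^2\|_2\le\sqrt{5\epsilon/2}\;\|\psi_0^2\|_2. \tag{9}$$

It therefore gives $E_{\rm int}$ to within $C\sqrt\epsilon\,\Delta$. The same accuracy follows for the chemical potential $E+E_{\rm int}$, the kinetic energy $\frac12E-\frac54E_{\rm int}$ and the trap energy $\frac12E+\frac14E_{\rm int}$.

## IV. LOWER BOUND FOR THE LINEARIZED OPERATOR

Write $u=u_\mu$ and $L=H-\mu+3u^2$. *For any $\mu'$ with $E_{\rm id}<\mu'<\mu$,*

$$\langle v,Lv\rangle\ge(\mu-\mu')\int\frac{v^2}{\ln(u_\mu/u_{\mu'})}. \tag{10}$$

Because only the logarithm enters, an exponentially crude lower bound on $u_{\mu'}$ will suffice.

The first step is concavity of $\ln u_\mu$ in $\mu$. For $0<\theta<1$ and $\mu_\theta=(1-\theta)\mu+\theta\mu'$,

$$u_{\mu_\theta}\ge u_\mu^{1-\theta}u_{\mu'}^{\theta}. \tag{11}$$

The proof uses Korevaar's two-point maximum principle [12]. Let $e^{w_0}$ and $e^{w_1}$ be the positive solutions of Eq. (2) for $\mu$ and $\mu'$ in a large ball with zero boundary values, and let $w_\theta=\ln u_{\mu_\theta}$. Each logarithm satisfies

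$$\tfrac12\nabla^2w+\tfrac12|\nabla w|^2=U-\mu+e^{2w}$$

with its own chemical potential. The function

$$\Phi(x,y)=(1-\theta)w_0(x)+\theta w_1(y)-w_\theta(z),\qquad z=(1-\theta)x+\theta y,$$

has an interior maximum. There the three gradients coincide, and translating $x$ and $y$ together shows that $(1-\theta)\nabla^2w_0+\theta\nabla^2w_1\le\nabla^2w_\theta$. The three equations and the convexity of $U$ give $(1-\theta)e^{2w_0}+\theta e^{2w_1}\le e^{2w_\theta}$. Convexity of the exponential then implies $\max\Phi\le0$.

As the ball grows, the Dirichlet solutions form minimizing sequences and converge in $L^2$ to $u_\mu$ and $u_{\mu'}$. Setting $x=y$ proves Eq. (11).

Next, $\varphi=u-u_{\mu_\theta}$ is nonnegative by Eq. (3), and

$$L\varphi=\theta(\mu-\mu')u_{\mu_\theta}+3u^2\varphi-(u^3-u_{\mu_\theta}^3)\ge\theta(\mu-\mu')u_{\mu_\theta}>0.$$

Thus $\varphi$ has no zeros. The identity $\langle v,Lv\rangle=\frac12\int\varphi^2|\nabla(v/\varphi)|^2+\int v^2L\varphi/\varphi$ and Eq. (11) give

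$$L\ge\frac{\theta(\mu-\mu')}{(u_\mu/u_{\mu'})^\theta-1}.$$

Letting $\theta\to0$ and using Fatou's lemma proves Eq. (10).

## V. DERIVATIVE BOUNDS

In this section and the next, $1\le d\le3$, $\Lambda$ exceeds a large absolute constant, and

$$e^{-\Lambda}\le\omega_j\le e^\Lambda,\qquad E_{\rm id}<\mu\le e^\Lambda. \tag{12}$$

For $1\le m\le d$, regard the directions $j>m$ as tightly confined. The corresponding local chemical potential and energy scale are

$$t_m(x)=\mu-\tfrac12\sum_{j>m}\omega_j-\sum_{j\le m}s_j,\qquad G_m(x)=|t_m|+|\nabla t_m|^{2/3}+\omega_m. \tag{13}$$

Fix $m$ and a point $x^0$ with $|x^0|\le3e^\Lambda$, and put $G=G_m(x^0)$. *Suppose that $Q\ge\Lambda^{21}$ and that $\omega_j\ge G/\sqrt Q$ for all $j>m$. Then*

$$|Z^ku(x^0)|\le k!\,Q^{C(k+1)}\sqrt G\qquad(0\le k\le\Lambda^3+1) \tag{14}$$

*for each of the following vector fields.*

(a) $Z=G^{-1/2}\partial/\partial x_j$, *with $j\le m$.*

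(b) $Z=\sum_{j\in F}e_j\,\partial/\partial s_j$, *with $F\subset\{1,\dots,m\}$ and constant $e_j$, provided that*

$$G\ge\tfrac12Q^2\omega_m,\qquad \Big|\sum_{j\in F}e_j\Big|\le2G,\qquad |e_j|\le2s_j(x^0),\quad \sqrt G\,|x_j^0|\ge2Q\quad(j\in F).$$

Case (a) gives smoothness on the scale of the healing length. Case (b) gives smoothness on much longer scales in directions along which the trap potential changes little.

### A. Rescaled equation

Let $X_j=\sqrt G(x_j-x_j^0)$ for $j\le m$ and $Y_j=\sqrt{\omega_j}\,x_j$ for $j>m$. Then $w=u/\sqrt G$ satisfies

$$L_0w+w^3=0,\qquad L_0=-\tfrac12\nabla_X^2+\mathcal A+V(X),\qquad\mathcal A=\sum_{j>m}\frac{\omega_j}{G}\,\mathfrak a_j\ge Q^{-1/2}\sum_{j>m}\mathfrak a_j,$$

where $\mathfrak a_j$ acts on $Y_j$ and

$$V=V_0+p\cdot X+\tfrac12\sum_{j\le m}(\omega_j/G)^2X_j^2,\qquad|V_0|+|p|^{2/3}=1-\omega_m/G.$$

Put $\mathcal L=L_0+3w^2$. Let $S_r$ be the slab $|X|<r$, with $Y$ unrestricted, and denote its $L^2$ and $H^2$ norms by $\|\cdot\|_r$ and $[\,\cdot\,]_r$. For $r\ge1$, the Sobolev inequality gives $\sup_{S_r}|v|\le C[v]_r$.

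The operators $-\nabla_X^2$ and $\mathfrak a_j$ commute and are nonnegative. For $f$ on the whole space it follows that $\|f\|_{H^2}\le C\sqrt Q\,\|(1-\frac12\nabla_X^2+\mathcal A)f\|$. Apply this to $v$ times a cutoff in $X$, and bound the commutator with the usual first-order energy estimate. The result is

$$[v]_r\le C\sqrt Q\,\Big(\|(-\tfrac12\nabla_X^2+\mathcal A)v\|_{r+1}+\|v\|_{r+1}\Big). \tag{15}$$

To bound $w$ itself, multiply its equation by $\chi^2w$, where $\chi=\exp(-\sqrt{1+|X|^2}/Q)$. Since $V\ge-1-|X|$,

$$\tfrac12\|\nabla_X(\chi w)\|^2+\frac{\|\nabla_Y(\chi w)\|^2}{2\sqrt Q}+\|\chi w\|^2\le\int\chi^2\Big[\Big(4+|X|-\frac{|Y|^2}{2\sqrt Q}\Big)w^2-w^4\Big].$$

The right side is at most $\frac14\int\chi^2\big(4+|X|-|Y|^2/(2\sqrt Q)\big)_+^2\le Q^C$. The embedding $H^1\subset L^6$ now bounds $\|w^3\|_{Q+1}$ by $Q^C$. Equation (15) then gives $[w]_Q\le Q^C$, and hence $w\le Q^C$ on $S_Q$. Using Eq. (15) once more,

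$$[v]_r\le Q^C\big(\|\mathcal Lv\|_{r+1}+\|v\|_{r+1}\big)\qquad(1\le r\le Q-1). \tag{16}$$

### B. Local stability

When $G\ge\frac12Q^2\omega_m$, the last term of Eq. (16) can be made exponentially small. The key estimate is

$$\langle v,\mathcal Lv\rangle\ge\kappa\|v\|^2,\qquad\kappa=cQ^{-3/2}, \tag{17}$$

for $v$ supported in $\overline{S_Q}$.

The quadratic part of $V$ is now at most $2|X|^2/Q^4$. If $|p|<1/(4Q)$, then $|V_0|\ge\frac34$. If in addition $V_0>0$, then $V\ge\frac12$ on $S_Q$ and Eq. (17) is immediate.

In the remaining cases, take $X_*=0$ if $|p|<1/(4Q)$, and $X_*=-7Qp/|p|$ otherwise. Then

$$V\le-\tfrac38\quad\text{for }|X-X_*|\le Q,\qquad V\le25Q\quad\text{for }|X-X_*|\le16Q.$$

A function of Fetter's form serves as a subsolution. Let $\phi=(1-\varrho)_+^N$, with $\varrho=|X-X_*|^2/(16Q)^2$ and $N=1400\,Q^{3/2}$. It satisfies

$$-\frac{\nabla^2\phi}{2\phi}=\frac{N\,[m(1-\varrho)-2(N-1)\varrho]}{256\,Q^2(1-\varrho)^2}.$$

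This is at most $\frac18$ for $\varrho\le1/256$, and at most $-26Q$ for $1/256\le\varrho<1$. Hence $(-\frac12\nabla_X^2+V)\phi\le-\frac14\phi$, and $f=8^{-1/2}\phi\,e^{-|Y|^2/2}$ obeys $(L_0+\frac18)f+f^3\le0$.

The Rayleigh quotient of $f$ shows that $\mu'=\mu-G/8$ exceeds $E_{\rm id}$, and Eq. (3) gives $u_{\mu'}/\sqrt G\ge f$. On $S_Q$ one has $\varrho\le\frac14$, so that $\ln(u_\mu/u_{\mu'})\le C(Q^{3/2}+|Y|^2)$.

There are thus two lower bounds for functions supported in $\overline{S_Q}$:

$$\mathcal L\ge\frac{c_0}{Q^{3/2}+|Y|^2},\qquad\mathcal L\ge\mathcal A+V\ge\frac{|Y|^2}{2\sqrt Q}-3Q.$$

The first is Eq. (10), with $c_0$ absolute. Form their convex combination, giving the second the weight $(c_0/72)Q^{-5/2}$. Considering $|Y|^2\le8Q^{3/2}$ and $|Y|^2\ge8Q^{3/2}$ separately yields Eq. (17).

Now let $h_0=2/\sqrt\kappa$, and let $\chi(X)$ fall linearly from 1 at radius $r$ to 0 at radius $r+h_0\le Q$. The identity $\langle\chi v,\mathcal L\chi v\rangle=\langle\chi v,\chi\mathcal Lv\rangle+\frac12\|v\nabla\chi\|^2$ and Eq. (17) imply

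$$\|v\|_r\le\kappa^{-1}\|\mathcal Lv\|_{r+h_0}+\tfrac12\|v\|_{r+h_0}.$$

Iterate this $\lceil\Lambda^2\rceil$ times and combine it with Eq. (16). With $h=1+\lceil\Lambda^2\rceil h_0$,

$$[v]_r\le Q^C\big(\|\mathcal Lv\|_{r+h}+2^{-\Lambda^2}\|v\|_{r+h}\big)\qquad(1\le r\le Q-h). \tag{18}$$

Since $h\le C\Lambda^2Q^{3/4}$ and $Q\ge\Lambda^{21}$, one has $(\Lambda^3+1)h\le Q/2$.

### C. Induction on the order

Let $B_1=[Z,L_0]$ and $B_2=[Z,B_1]$. In case (a), $B_1=\partial V/\partial X_j$ and $B_2$ is a constant of size at most 1. In case (b), the relation $-\frac12\partial_{x_j}^2=-\omega_j^2(s_j\partial_{s_j}^2+\frac12\partial_{s_j})$ gives $B_2=0$ and

$$B_1=\frac1G\sum_{j\in F}e_j\big(1-\omega_j^2\partial_{s_j}^2\big)=\frac1G\sum_{j\in F}e_j-\sum_{j\in F}\frac{e_j}{2s_j}\Big(\partial_{X_j}^2-\frac{\partial_{X_j}}{\sqrt G\,x_j}\Big).$$

These coefficients are bounded on $S_Q$, because $|x_j|\ge\frac12|x_j^0|$ there. In both cases, $\|B_iv\|_r\le CQ[v]_r$ for $r\le Q$.

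The functions $v_k=Z^kw/k!$, with $v_{-1}=0$, satisfy

$$\mathcal Lv_k=-B_1v_{k-1}-\tfrac12B_2v_{k-2}-{\sum}'v_{k_1}v_{k_2}v_{k_3}\qquad(k\ge1),$$

where the primed sum runs over $k_1+k_2+k_3=k$ with every $k_i<k$.

Put $N_k=[v_k]_{Q-kh}$, taking $h=1$ in case (a). The $L^2$ norm of $v_k=Zv_{k-1}/k$ on the preceding slab is at most $N_{k-1}$ in case (a), and at most $e^{C\Lambda}N_{k-1}$ in case (b). The latter factor is absorbed by $2^{-\Lambda^2}$. Thus Eq. (16) in case (a), and Eq. (18) in case (b), give

$$N_0\le M,\qquad N_k\le M\Big(N_{k-1}+N_{k-2}+{\sum}'N_{k_1}N_{k_2}N_{k_3}\Big),\qquad M=Q^C.$$

Since $\sum_{0<l<k}l^{-2}(k-l)^{-2}\le Ck^{-2}$, induction shows that $N_k\le M^2(C_0M^4)^{k-1}/k^2$ for $k\ge1$, with $C_0$ a large absolute constant. The Sobolev inequality now proves Eq. (14).

## VI. POLYNOMIAL APPROXIMATION

In Eq. (5), choose $b=e^{-\Lambda^2}$ and $\tau_m=\mu-\frac12\sum_{j>m}\omega_j$, so that $\eta_m=\operatorname{arsinh}(t_m/b)$. *Under the conditions (12), there is a polynomial $P(\xi,\eta)$ of degree at most $\Lambda^C$ such that*

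$$|P-u|+|\nabla(P-u)|\le e^{-\Lambda^2}\qquad\text{for }|x|\le e^\Lambda. \tag{19}$$

### A. Choice of local coordinates

Set $Q_3=\Lambda^{21}$, $Q_2=Q_3^{13}$ and $Q_1=Q_2^{13}$. Given $x^0$ with $|x^0|\le e^\Lambda$, write $G_i=G_i(x^0)$ and $s_j^0=s_j(x^0)$. Let $m$ be the largest index with $G_m\ge Q_m^2\omega_m$, and put $m=0$ if there is none. This identifies the effective dimension of the cloud near $x^0$.

For $\max(m,1)\le i<d$, one has $G_{i+1}<Q_{i+1}^2\omega_{i+1}$ and $s_{i+1}^0\le G_{i+1}^3/(2\omega_{i+1}^2)$. Hence

$$G_i\le G_{i+1}+s_{i+1}^0+\tfrac12\omega_{i+1}\le Q_{i+1}^6\,\omega_{i+1}\le\tfrac12\sqrt{Q_i}\,\omega_{i+1}. \tag{20}$$

The frequency hypothesis of Eq. (14) therefore holds at every level $i\ge\max(m,1)$, with $Q=Q_i$ and a factor 2 to spare.

Let $F=\{j\le m:\sqrt{G_m}\,|x_j^0|\ge4Q_m\}$ and $\Gamma_j=G_{\max(j,m)}$. For $j\notin F$, introduce the coordinate

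$$z_j=\sqrt{\Gamma_j}\,(x_j-x_j^0).$$

For these indices $\sqrt{\Gamma_j}\,|x_j^0|\le Q_1^4$. This is clear when $j\le m$, and for $j>m$ it follows from $\omega_j^2|x_j^0|\le G_j^{3/2}$. Also,

$$|s_j-s_j^0|\le\Gamma_j(|z_j|+z_j^2)\qquad(j\notin F). \tag{21}$$

If $F$ is nonempty, let $l\in F$ have the largest $s_l^0$, and set

$$z_j=\frac{s_j-s_j^0}{s_j^0}\quad(j\in F,\ j\ne l),\qquad z_l=\frac{\sum_{j\in F}(s_j-s_j^0)}{\min(G_m,s_l^0)}.$$

For $j\in F$, keep the sign of $x_j$ equal to that of $x_j^0$.

Consider the cube $\max_j|z_j|\le\delta$, where $\delta=Q_1^{-C_1}$ and $C_1$ is a large absolute constant. On this cube, $s_j/s_j^0=1+O(\delta)$ for $j\in F$. For $i\ge\max(m,1)$ and $j\le i$, Eq. (20) gives $\Gamma_j\le Q_1G_i$. By Eq. (21), $t_i$ then varies by at most $C\delta Q_1G_i$, while $\nabla t_i$ varies by at most $C\delta G_i^{3/2}$. Thus $G_i(x)$ stays within a factor 2 of $G_i$.

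For $j\notin F$, the field $\partial/\partial z_j$ is a bounded multiple of a field of type (a) at level $\max(j,m)$. The remaining fields are $s_j^0(\partial_{s_j}-\partial_{s_l})$ and $\min(G_m,s_l^0)\partial_{s_l}$, which are of type (b) at level $m$. Equation (14) therefore applies at every point of the cube:

$$|\partial_{z_j}^ku|\le k!\,e^{C\Lambda}Q_1^{Ck}\qquad(k\le\Lambda^3+1).$$

Interpolate $u$ at $k=\lceil\Lambda^3\rceil$ Chebyshev nodes in each $z_j$, and call the interpolant $\Pi$. The one-dimensional remainder formula, together with the bound $k$ on the Lebesgue constants, gives $|\Pi-u|\le e^{C\Lambda-k}$ once $C_1$ is large enough.

Markov's inequality bounds $\partial_{z_j}^2\Pi$ by $e^{C\Lambda}$. Interpolating between the bounds on $\Pi-u$ and its second derivative, and using $|\nabla z_j|\le e^{C\Lambda}$, gives

$$|\Pi-u|+|\nabla(\Pi-u)|\le e^{-\Lambda^3/3}\qquad\text{on the cube}. \tag{22}$$

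The $z_j$ are polynomials in $x$ of degree at most 2, with coefficients at most $e^{C\Lambda}$. Hence $\Pi$ has degree at most $6k$ in $x$. Together with its first two derivatives, it is bounded by $e^{C\Lambda^4}$ throughout $|x|\le2e^\Lambda$.

### B. Assembly into one polynomial

On the ball $|x|\le e^\Lambda$, the $2d$ variables $(\xi,\eta)$ lie in $[-2\Lambda^2,2\Lambda^2]$. Map them affinely to $\zeta\in[0,1]^{2d}$; then $|\nabla\zeta|\le e^{2\Lambda^2}$. Let $D=\lceil(\Lambda^5Q_1^4/\delta)^3\rceil$, which is at most $\Lambda^C$. For $\nu\in\{0,\dots,D\}^{2d}$, define the cell

$$K_\nu=\{x:\ |x|\le e^\Lambda,\ |\zeta(x)-\nu/D|_\infty\le D^{-1/3}\}.$$

Each nonempty cell lies in the cube built around any of its points $x^0$. To see this, put $\vartheta=8\Lambda^2D^{-1/3}$. The definitions (5) imply that, on the cell,

$$|x_j-x_j^0|\le C\vartheta\big(|x_j^0|+\sqrt b/\omega_j\big),\qquad|t_i(x)-t_i(x^0)|\le C\vartheta\big(|t_i(x^0)|+b\big).$$

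Since $b$ is much smaller than $e^{-C\Lambda}$, the first bound gives $|z_j|\le C\vartheta Q_1^4$ for $j\notin F$, and $|s_j-s_j^0|\le C\vartheta s_j^0$ for $j\in F$. The second bound, with $i=m$, and Eq. (21) give $|\sum_{j\in F}(s_j-s_j^0)|\le C\vartheta Q_1^4G_m$. Thus every $|z_j|\le C\vartheta Q_1^4\le\delta$.

Let $\Pi_\nu$ be the interpolant for such a cube, with $\Pi_\nu=0$ for an empty cell. Form

$$\widetilde P=\sum_\nu W_\nu(\zeta)\,\Pi_\nu(x),\qquad W_\nu=\prod_{i=1}^{2d}\binom D{\nu_i}\zeta_i^{\nu_i}(1-\zeta_i)^{D-\nu_i}.$$

These Bernstein weights sum to 1, and $\sum_\nu|\nabla_\zeta W_\nu|\le CD$. The derivative of each factor is $D$ times a difference of two weights of degree $D-1$. Hoeffding's bound on binomial tails therefore gives

$$\sum_{\nu:\,x\notin K_\nu}\big(W_\nu+|\nabla_\zeta W_\nu|\big)\le CD\,e^{-D^{1/3}}\le CD\,e^{-\Lambda^5}.$$

Write $\widetilde P-u=\sum_\nu W_\nu(\Pi_\nu-u)$. Use Eq. (22) when $x\in K_\nu$, and the bound $e^{C\Lambda^4}$ otherwise. It follows that $\widetilde P-u$ and its gradient are at most $\frac12e^{-\Lambda^2}$ in total.

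Finally, in each $\Pi_\nu$ replace $x_j=(\sqrt b/\omega_j)\sinh\xi_j$ by its Taylor polynomial of degree $D$ in $\xi_j$. This changes $\widetilde P$ and its gradient by at most $e^{C\Lambda^4-D}$. The result is a polynomial in $(\xi,\eta)$ of degree at most $6D+6kD$, which proves Eq. (19).

## VII. ARBITRARY HARMONIC TRAP

It remains to treat frequencies outside the range (12). Return to three dimensions, choose the energy unit so that $\Delta=1$, and let $\epsilon$ be small. Put $y_j=\omega_jx_j$ if $\omega_j\le1$, and $y_j=\sqrt{\omega_j}\,x_j$ otherwise. For functions normalized in $y$, the shift is

$$\mathcal D[\psi]=\sum_j\langle A_j\rangle+\tfrac12\tilde g\int\psi^4,\qquad A_j=\begin{cases}\frac12(-\omega_j^2\partial_j^2+y_j^2-\omega_j),&\omega_j\le1,\\ \omega_j\mathfrak a_j,&\omega_j>1.\end{cases}$$

Each $A_j$ is nonnegative. The minimizer has $\langle y_j^2\rangle\le3$, so that $\int\psi^4\ge c$ and therefore $\tilde g\le C$.

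### A. Very weak confinement

Replace each $\omega_j$ by $\omega_j'=\max(\omega_j,\epsilon)$ at fixed $\tilde g$, and call the new functional $\mathcal D'$. Since $A_j\le A_j'+\epsilon/2$,

$$\mathcal D\le\mathcal D'+3\epsilon/2. \tag{23}$$

Conversely, in each modified direction convolve the minimizing density with a Gaussian of variance $\epsilon/2$. By convexity in the density, the interaction and the terms for the other directions do not increase. The new kinetic term is at most $\epsilon/4$, and the trap term grows by $\epsilon/4$. Hence the new $\langle A_j'\rangle$ is at most the old $\frac12\langle y_j^2\rangle$, which is at most $\langle A_j\rangle+\epsilon/2$. Thus $|\min\mathcal D'-1|\le3\epsilon/2$.

### B. Very strong confinement

Let $d$ be the number of frequencies not exceeding $\epsilon^{-14}$. Let $\psi'$ minimize $\mathcal D'$, and let $\psi''$ be its projection onto the oscillator ground state in the directions $j>d$. The oscillator gap gives $\|\psi'-\psi''\|_2\le C\epsilon^7$, and both functions have gradient norm at most $C/\epsilon$. The Gagliardo-Nirenberg inequality then gives

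$$\|\psi'-\psi''\|_4\le C(\epsilon^7)^{1/4}\epsilon^{-3/4}=C\epsilon.$$

Projection increases none of the $\langle A_j'\rangle$, and $\tilde g\le C$. The minimum of $\mathcal D'$ over functions that are ideal-gas Gaussians in the directions $j>d$ is therefore $1+O(\epsilon)$. If $d=0$, Eq. (23) already shows that the function (4) has relative error at most $C\epsilon$.

### C. Completion of the proof

For $d\ge1$, the restricted functional is the shift of a $d$-dimensional GP problem. Its coordinates $x_j'$ are defined by $\omega_j'x_j'=\omega_jx_j$, its frequencies lie in $[\epsilon,\epsilon^{-14}]$, and its coupling is $g'\le C\epsilon^{-3}$. Its chemical potential obeys $E_{\rm id}'+\frac12\le\mu\le C\epsilon^{-14}$.

Let $\varphi=u_\mu/\sqrt{g'}$ be its normalized ground state. Testing $H-\mu+g'\varphi^2\ge0$ with the ideal-gas ground state gives $g'\ge\frac12\epsilon^{21}$.

Take $\Lambda=K\ln(1/\epsilon)$, with $K$ a large absolute constant, so that Eq. (12) holds. With $P$ from Eq. (19), define

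$$f=\chi P/\sqrt{g'},\qquad\chi=(1-e^{-2\Lambda}|x'|^2)_+.$$

In the norm $\|f\|_\Sigma=\|\nabla f\|+\|(1+|x'|)f\|$, Eq. (19) gives $\|f-\chi\varphi\|_\Sigma\le e^{C\Lambda-\Lambda^2}$. Since $\|H\varphi\|\le\mu$, the standard oscillator estimates give

$$\|(1-\chi)\varphi\|_\Sigma\le Ce^{-\Lambda}\Big(\|(1+|x'|)^2\varphi\|+\|(1+|x'|)\nabla\varphi\|\Big)\le\epsilon^{K-C},$$

where $C$ is independent of $K$. Near $\varphi$, the normalized energy is Lipschitz in this norm with constant $\epsilon^{-C}$. For $K$ large enough, the energy of $f/\|f\|$ therefore exceeds the restricted minimum by at most $\epsilon$.

Because $\omega_j'x_j'=\omega_jx_j$, the variables (5) are the same in both sets of coordinates. After multiplication by the Gaussians for $j>d$, the function $f$ has the form (4) with $\lambda=1$. By Eq. (23), its relative error in the original problem is at most $C\epsilon$.

The degree of $P$ is at most $[K\ln(1/\epsilon)]^{C_2}$, with $C_2$ absolute. Given $n$, choose $\epsilon=\exp(-n^{1/C_2}/K)$. For all sufficiently large $n$, Eq. (6) follows with $\alpha=1/(2C_2)$. This completes the proof.

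The constants have not been optimized: the argument gives a very small $\alpha$ and a very large $n_0$. In addition, the energy integrals for a general $P$ require quadrature, unlike those in Ref. [3]. The theorem establishes convergence faster than every power of the number of parameters, uniformly over all harmonic traps and repulsive couplings. The optimal exponent and the accuracy at small $n$ are not determined here, and no numerical calculation has been made.
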